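\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\fw}{\overrightarrow}
\newcommand{\bw}{\overleftarrow}
\newcommand{\stage}[1]{\medskip\noindent\textbf{#1}}

\title{Sharp local degree conditions for\\ Hamilton cycles and Hamilton circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Asratian, Granholm and Khachatryan (2021) found a local analogue of a theorem of Bauer et~al.\ (1989). It asks that each ball of radius~3 be 2-connected, and that the degree sum of any three independent interior vertices of the ball be at least its order plus its connectivity. They conjectured that the same conditions force a Hamilton circle in an infinite locally finite graph.

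We prove this conjecture under weaker hypotheses, which also improve the finite theorem. Only the graph itself needs to be 2-connected, and only triples within distance~2 of the center matter. Moreover, the connectivity term can be replaced by $-1$ if the diameter is at least~6 or infinite, and by $0$ if the diameter is~5. Both constants are best possible, and no constant suffices for diameter~4. We also obtain, for graphs of any diameter, a common generalization of the theorem of Bauer et~al.\ and its local analogue.
\end{abstract}

\section{Introduction}

All graphs in this paper are simple and locally finite, and undefined terms follow~\cite{diestel}. We write $d(u)$ for the degree of a vertex, $d(u,v)$ for distance and $\kappa(G)$ for connectivity. The vertices at distance exactly $r$ from $u$ form the set $N_r(u)$, and those at distance at most $r$ form the set $M_r(u)$. We put $N(u)=N_1(u)$. The \emph{ball} $G_r(u)$ is the subgraph induced by $M_r(u)$, and a vertex of it is \emph{interior} if all its neighbors lie in the ball.

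Our starting point is a classical criterion with two global parameters.

\begin{theorem}[Bauer, Broersma, Veldman and Rao~\cite{bauer}]\label{old:bauer}
A finite 2-connected graph $G$ is Hamiltonian if any three independent vertices have degree sum at least $|V(G)|+\kappa(G)$.
\end{theorem}

Extensions of this theorem to larger independent sets can be found in~\cite{chiba}. A different direction, going back to Asratian and Khachatryan (see~\cite{ak90}), is to replace global parameters by parameters of small balls. The resulting \emph{localization theorems} apply to graphs of large diameter, and their hypotheses make sense in infinite graphs.

\begin{theorem}[Asratian, Granholm and Khachatryan~\cite{agk}]\label{old:agk}
Suppose that $G$ is finite and connected, with at least three vertices, and that for each vertex $v$ the ball $G_3(v)$ is 2-connected and any three independent interior vertices of it have degree sum at least $|M_3(v)|+\kappa(G_3(v))$. Then $G$ is Hamiltonian.
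\end{theorem}

An infinite graph is called \emph{Hamiltonian} if it has a \emph{Hamilton circle}, that is, a homeomorphic copy of the unit circle in its Freudenthal compactification that contains every vertex~\cite{dk}. Hamilton circles have been obtained from local conditions for claw-free graphs by Heuer~\cite{heuer} and by Hamann, Lehner and Pott~\cite{hlp}. For infinite graphs with the ball conditions of Theorem~\ref{old:agk}, the paper~\cite{agk} provides a \emph{Hamiltonian curve} in the sense of~\cite{klt}. Such a curve may visit an end several times, and its existence does not imply that of a Hamilton circle (see~\cite{agk2}). The stronger conclusion was left open.

\begin{conjecture}[\cite{agk}]\label{conj}
Every infinite connected graph whose balls satisfy the conditions of Theorem~\ref{old:agk} has a Hamilton circle.
\end{conjecture}

Here we prove this conjecture and find the exact degree bound for every diameter above~4. For an integer $c$, we say that $G$ satisfies \emph{condition $D_c$} if
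\[
d(x)+d(y)+d(z)\ge |M_3(v)|+c
\]
for every vertex $v$ and every three independent vertices $x,y,z\in M_2(v)$.

\begin{theorem}\label{thm:main}
A 2-connected graph $G$, finite or infinite, is Hamiltonian in each of the following cases:
\begin{enumerate}
\item $G$ satisfies $D_{-1}$, and its diameter is at least~6 or infinite;
\item $G$ satisfies $D_0$, and its diameter is~5.
\end{enumerate}
\end{theorem}

For none of these diameters can the constant be lowered, and for diameter~4 no condition $D_c$ is sufficient (Examples~\ref{ex:one} and~\ref{ex:two}). If we keep a connectivity term, the restriction on the diameter disappears.

\begin{theorem}\label{thm:kappa}
A 2-connected graph $G$, finite or infinite, is Hamiltonian if
\[
d(x)+d(y)+d(z)\ge |M_3(v)|+\min\bigl\{\kappa(G),\kappa(G_3(v))\bigr\}
\]
for every vertex $v$ and every three independent vertices $x,y,z\in M_2(v)$.
\end{theorem}

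It was noted in~\cite{agk} that Theorem~\ref{old:agk} does not contain Theorem~\ref{old:bauer}. Theorem~\ref{thm:kappa} contains both, as well as Conjecture~\ref{conj}. Indeed, the vertices of $M_2(v)$ are interior in $G_3(v)$, and a cut vertex $v$ of $G$ is also a cut vertex of $G_3(v)$.

In Section~\ref{sec:ext} we develop a method for extending cycles. It is applied to finite graphs in Section~\ref{sec:fin} and to infinite graphs in Section~\ref{sec:inf}.

\section{Definitions and preliminary lemmas}

We often identify a subgraph with its vertex set, and we write $d_\Omega(x)$ for $|N(x)\cap\Omega|$. On an oriented cycle or path $C$, the successor and predecessor of $x$ are $x^+$ and $x^-$. The forward and backward segments from $x$ to $y$ are $x\fw Cy$ and $x\bw Cy$.

Two vertices are \emph{close} if their distance is at most~2. A \emph{cluster} is a set of pairwise close vertices. In all lemmas of this paper, $G$ is a 2-connected graph satisfying $D_{-1}$.

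\begin{lemma}\label{lem:claw}
Among any three vertices close to a vertex $v$, two are close to each other.
\end{lemma}

\begin{proof}
Otherwise their closed neighborhoods are disjoint subsets of $M_3(v)$, and their degree sum is at most $|M_3(v)|-3$.
\end{proof}

We call $v$ the \emph{center} when applying this lemma or a condition $D_c$.

\begin{lemma}\label{lem:fellow}
Let $x_0x_1x_2\cdots$ and $y_0y_1y_2\cdots$ be shortest paths with $x_i=y_i$ for $i\le2$. Then $x_i$ is close to $y_j$ whenever $|i-j|\le1$.
\end{lemma}

\begin{proof}
We use induction on $i+j$, and may assume $3\le i\le j$. By induction $x_i$ is close to $y_{i-1}$, and so are $y_j$ and $y_{i-3}$. Neither $x_i$ nor $y_j$ is close to $y_{i-3}$, so Lemma~\ref{lem:claw} applies.
\end{proof}

Given $F\subseteq E(G)$, a closed walk is \emph{$F$-odd} or \emph{$F$-even} according to the number of its steps in $F$. We call $G$ \emph{annular} if, for some $F$, there are $F$-odd cycles and all of them have length at least~8. In an annular graph we fix such a set $F$ and a shortest $F$-odd cycle $Z=z_0z_1\cdots$. Every closed walk shorter than $Z$ is $F$-even. Distances along $Z$ agree with distances in $G$, because a shortcut would form a shorter $F$-odd closed walk with one of the two segments it joins.

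\begin{lemma}\label{lem:annular}
Let $G$ be annular.
\begin{enumerate}
\item A closed walk that stays within distance~2 of a cluster is $F$-even. In particular, $Z$ lies in no ball of radius~3.
\item Every vertex is close to four consecutive vertices of $Z$. In particular, $G$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Using paths of length at most~2, join the $i$th vertex of the walk to a vertex $s_i$ of the cluster, and join $s_i$ to $s_{i+1}$ and to $s_0$. This expresses the walk as a sum modulo~2 of closed walks of length at most~7. For the second assertion, take the cluster $M_1(w)$ of the center $w$.

(ii) Let $w$ be close to some vertex of $Z$. Since $Z$ leaves $M_3(w)$, we can number $Z$ so that $w$ is close to $z_0$ but not to $z_{-1}$ or $z_{-2}$. Lemma~\ref{lem:claw} with center $z_0$ shows that $w$ is close to $z_1$ and $z_2$. With center $z_1$ it shows that $w$ is close to $z_3$. With center $w$ it shows that every neighbor of $w$ is close to $z_0$ or $z_3$. The assertion follows because $G$ is connected.
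\end{proof}

\section{A method of extending cycles}\label{sec:ext}

Let $C$ be an oriented cycle and $H$ a finite component of $G-C$. Let $X$ be the set of vertices of $C$ with a neighbor in $H$. An \emph{extension of $C$ at $H$} is a cycle $C'$ with $V(C)\subsetneq V(C')$. If $G$ is infinite, we also require that $C'$ keeps every edge of $C$ with no end in $X$, and that its new vertices lie within distance~3 of $H$.

\begin{proposition}\label{prop:ext}
Let $G$ be a 2-connected graph that satisfies $D_0$, or satisfies $D_{-1}$ and has diameter at least~6. Then $C$ has an extension at $H$ in each of the following cases:
\begin{itemize}
\item[(A)] $G$ is annular and $V(Z)\subseteq V(C)$;
\item[(B)] $G$ is not annular, and $C$ has vertices $a,b$ such that $d(a,b)\ge6$ and $d(a,u),d(b,u)\le d(a,b)$ for all $u\in H$.
\end{itemize}
Under $D_0$ it suffices in (B) that $d(a,b)\ge5$.
\end{proposition}

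For the rest of this section we assume that $C$ has no extension at $H$. Put $Y=\{x^+:x\in X\}$. For distinct $x,z\in X$, let $xHz$ denote a path from $x$ to $z$ with nonempty interior in $H$. The path $x^+\fw CzHx\bw Cz^+$ cannot be closed to an extension. Hence $X\cap Y=\emptyset$, the set $Y$ is independent, and no two vertices of $Y$ have a common neighbor outside $C$.

Let $U$ be the set of vertices of $H$ with a neighbor on $C$. For $u\in U$ put
\[
T(u)=\{x^+:x\in N(u)\cap X\},\qquad H_u=M_1(u)\cap H .
\]
A vertex is \emph{$u$-free} if it lies outside $H\cup X$ and has no neighbor in $T(u)$. All vertices of $Y$ are $u$-free. The next lemma isolates a count that is used repeatedly in~\cite{agk}.

\begin{lemma}\label{lem:count}
Let $u\in U$ and $v\in M_2(u)$. Let $y,z\in M_2(v)$ be $u$-free and not close. Then the union $\Sigma=N(y)\cup N(z)\cup T(u)\cup H_u$ is disjoint, and
\[
|M_3(v)\setminus\Sigma|\le|T(u)\setminus M_3(v)| .
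\]
If $T(u)\subseteq M_3(v)$, then $M_3(v)=\Sigma$, both $y$ and $z$ lie in $T(u)$, and $D_0$ fails.
\end{lemma}

\begin{proof}
Disjointness follows from the definitions. Thus $|\Sigma|=d(y)+d(z)+d(u)+1\ge|M_3(v)|$, with strict inequality under $D_0$. Of the four parts of $\Sigma$, only $T(u)$ can leave $M_3(v)$, and only $T(u)$ can contain $y$ or $z$.
\end{proof}

We call $H$ \emph{ordinary} if $T(u)$ is a cluster for every $u\in U$. Under $D_0$ this always holds, by Lemma~\ref{lem:count} with $v=u$.

\begin{lemma}\label{lem:ord}
Let $H$ be ordinary.
\begin{enumerate}
\item If $u\in U$, $x\in N(u)\cap X$ and $v\in M_1(x)\setminus H$, then the $u$-free vertices of $M_2(v)$ form a cluster containing $x^+$.
\item Closeness is an equivalence relation on $Y$. If $Y'$ is a class and $K$ is the set of vertices outside $H$ at distance exactly~2 from $Y'$, then $Y'\cup K$ is a cluster.
\item If $G$ is not annular, then $Y$ is a cluster.
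\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:count} it suffices to show that $T(u)\subseteq M_3(v)$. This is clear for $v=x$ and $v=x^+$. In general, $v$ is $u$-free or has a neighbor in $Y$, so there is a $u$-free vertex $v'\in M_1(v)$. By the case $v=x$, the vertex $v'$ is close to $x^+$. By the case $v=x^+$, it is then close to all of $T(u)$.

(ii) Transitivity is (i) with $v=x^+$. Part (i) also gives
\begin{equation}\label{eq:class}
Y\cap M_2(v)\text{ lies in the class of }x^+\quad\text{for }x\in X,\ v\in M_1(x)\setminus H .
\end{equation}
Hence $K\cap X=\emptyset$. Let $p\in Y'$, and let $u\in U$ be adjacent to $p^-$. Then $T(u)\subseteq Y'$, so the vertices of $K$ are $u$-free, and $(Y'\cup K)\cap M_2(p)$ is a cluster by~(i). As $p$ is arbitrary, each vertex of $K$ is close to all of $Y'$. Thus this cluster is all of $Y'\cup K$.

(iii) Suppose there are at least two classes. Take a shortest path in $G-H$ joining vertices $x,x'\in X$ whose successors lie in different classes. Its inner vertices avoid $X$, and by \eqref{eq:class} its length is at least~3. Let $s$ be its second vertex and $t$ its second last, and let $u\in U$ be adjacent to $x$. By \eqref{eq:class} applied to $x'$, the vertex $t$ is close to no vertex of $T(u)$. So $t$ is $u$-free, and by (i) it is not close to $s$. The path therefore has length at least~5.

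Let $X'$ consist of the predecessors of one class, and let $F$ be the set of edges between $H$ and $X'$. A path through $H$ from $X'$ to $X\setminus X'$, closed by a segment of $C$, is an $F$-odd cycle. Every $F$-odd cycle contains a path from $X'$ to $X\setminus X'$ through $H$, and another one in $G-H$. The first has length at least~3 because $H$ is ordinary, and the second has length at least~5. Hence $G$ is annular.
\end{proof}

\begin{lemma}\label{lem:dist}
Let $H$ be ordinary and $Y$ a cluster, and define $K$ as above for $Y'=Y$. Let $a\notin H$ have distance $m\ge2$ from $Y$. Then $a$ has distance $m-2$ from some vertex of $K$, and distance $m$ from every vertex of $Y$. If $m\ge3$, then $a$ has distance $m+2$ from every vertex of $U$.
\end{lemma}

\begin{proof}
Each vertex of $X$ has a neighbor in $Y$. Therefore $d(a,X)\ge m-1$ and $d(a,H)\ge m$, and a shortest path from $a$ to $Y$ meets $K$. Lemma~\ref{lem:ord}(ii) now gives the first assertion.

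Let $m\ge3$, and let $a_0\cdots a_s$ be a shortest path from $a$ to $H$. Put $u=a_s$ and $x=a_{s-1}\in X$. If $s\le m+1$, then $a_{m-1}\in M_1(x)\setminus H$. The vertex $a_{m-3}$ is $u$-free, so Lemma~\ref{lem:ord}(i) makes it close to $x^+$. This contradicts $d(a,Y)=m$. Thus $d(a,H)\ge m+2$, and it remains to note that each vertex of $U$ is close to a vertex of $Y$.
\end{proof}

The following lemma is needed only to pass from $D_0$ to $D_{-1}$.

\begin{lemma}\label{lem:exc}
Under the hypotheses of Proposition~\ref{prop:ext}, with (A) or (B), the component $H$ is ordinary.
\end{lemma}

\begin{proof}
Suppose that $p,q\in T(u)$ are not close. Apply Lemma~\ref{lem:count} with $v=u$. Then $D_0$ fails, so $G$ has diameter at least~6, and $d(a,b)\ge6$ in case (B). Furthermore $H\cap M_3(u)=H_u$, whence $H=H_u$. Thus $Y\subseteq M_3(u)$, and the independence of $Y$ gives $Y=T(u)$. Consequently $M_1(u)=H\cup X$, and
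\begin{equation}\label{eq:part}
M_3(u)\text{ is the disjoint union of }N(p),\ N(q),\ Y\text{ and }H .
\end{equation}
The same lemma shows that
\begin{equation}\label{eq:same}
M_3(v)=M_3(u)\quad\text{if $v$ is close to $u$ and to every vertex of $Y$.}
\end{equation}
The partition \eqref{eq:part} holds for every pair in $Y$ that is not close. Hence $Y$ splits into the set $Y_p$ of vertices with neighborhood $N(p)$, the set $Y_q$ of those with neighborhood $N(q)$, and the set $Y_0$ of those close to both $p$ and $q$. Each vertex of $N_3(u)$ is adjacent to $p$ or $q$. Each vertex of $N_4(u)$ is $u$-free and close to $p$ or $q$.

\begin{claim}\label{cl:twin}
If $d(p,q)=4$, then $Y_p=\{p\}$.
\end{claim}

Suppose that $p_1,p_2\in Y_p$ are distinct. Then $N(p)\subseteq V(C)$. The triple $p_1,p_2,q$ with center $u$, together with \eqref{eq:part}, gives $d(p)\ge d(u)\ge|X|$. The path $P=p_1\fw Cp_2^-\,u\,p_1^-\bw Cp_2$ has vertex set $V(C)\cup\{u\}$. If two consecutive vertices $c,c'$ of $P$ lie in $N(p)$, then
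\begin{equation}\label{eq:close}
p_1\fw Pc\,p_2\bw Pc'\,p_1
\end{equation}
is a cycle with the same vertex set.

Assume first that $G$ is finite, so that no such cycle exists. Orient $P$ in either direction, and let $T$ be the set of successors on $P$ of the vertices of $N(p)$. Then $T\cap N(p)=\emptyset$. The set $T$ is also independent. Indeed, if $P$ starts at $p_1$, if $c,f\in N(p)$ occur in this order, and if their successors $c',f'$ are adjacent, then $p_1\fw Pc\,p_2\bw Pf'\,c'\fw Pf\,p_1$ is a cycle.

Put $I=\{u\}\cup Y_p\cup Y_0$. Since $d(p,q)=4$, we have $T\subseteq I\cup N_4(u)$. Now $|T|=d(p)\ge|I|$, and the first vertex of $P$ lies in $I\setminus T$. So there is a vertex $e\in T\cap N_4(u)$. The sets $N(e)$, $N(u)$ and $T\cup I$ are disjoint subsets of $M_3(p)$, and the triple $p,e,u$ with center $p$ gives $|I\setminus T|\le1$. Hence $Y_0\subseteq T$ for both orientations of $P$.

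It follows that the predecessor on $C$ of each vertex of $Y_p\cup Y_0$ lies in $X\cap N(p)$. The predecessor of a vertex of $X\cap N(p)$ lies in $T\cap M_2(u)$ for one of the orientations, and hence in $Y_p\cup Y_0$. So these sets cover $C$, although none contains $q$. This is a contradiction.

Now let $G$ be infinite. We use the layers $L_i$ of Lemma~\ref{lem:layers}, whose proof depends only on Lemma~\ref{lem:fellow}, numbered so that $u\in L_0$. The layers of $p$ and $q$ have indices in $[-2,2]$. These indices differ by at least~3, as otherwise $d(p,q)\le3$. So for some $j\in\{-1,0\}$, every path from $N(p)$ to $N(q)$ has an edge between $L_j$ and $L_{j+1}$, and neither $N(p)$ nor $N(q)$ meets both layers. Both layers lie in $M_2(u)$. By \eqref{eq:part} and $d(p,q)=4$, every such path therefore meets $Y\cup H$.

Since $d(p)\ge|X|$ and $q^-\notin N(p)$, there is a vertex in $N(p)\setminus X$. Follow $C$ from it to the next vertex $x\in X$. This segment avoids $Y\cup H$, and hence also $N(q)$. Thus $x^-,x\in N(p)$, and for this pair the cycle \eqref{eq:close} is an extension. Claim~\ref{cl:twin} is proved.

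\medskip
Applied to all pairs in $Y$, the claim gives $|Y\setminus M_3(v)|\le1$ for every $v\in Y$. Suppose now that $v,r\in Y$ and $c\in N_4(u)$, and that $r$ and $c$ are close to $v$ but not to each other. In Lemma~\ref{lem:count} for $r$ and $c$ we have $c\in M_3(v)\setminus\Sigma$. Therefore
\begin{equation}\label{eq:tight}
Y\not\subseteq M_3(v),\qquad M_3(v)\subseteq M_1(c)\cup N(r)\cup Y\cup H,\qquad X\subseteq N(r).
\end{equation}

\begin{claim}
$Y_0=\emptyset$.
\end{claim}

Let $r\in Y_0$, and suppose first that some $r'\in Y$ is not close to $r$. Then $r'\in Y_0$. Every $c\in N_4(u)$ is close to $r$ or $r'$. Since neither $N(p)$ nor $N(q)$ contains $X$, it follows from \eqref{eq:tight} that $c$ is close to both $p$ and $q$. Lemma~\ref{lem:claw} with center $c$ now gives $N_5(u)=\emptyset$. Every vertex is then within distance~3 of $p$ or $q$, and so within distance~5 of every vertex of $N_4(u)$. Two vertices of $N_3(u)$ have distance at most~4, as one is adjacent to $p$ or $q$ and the other to $r$ or $r'$. Hence $G$ has diameter at most~5, a contradiction. So $r$ is close to all of $Y$, and $M_3(r)=M_3(u)$ by \eqref{eq:same}.

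Suppose next that $C$ leaves $M_3(u)$. On its way back to $X$ it has a forward segment $c\,t_1\cdots t_n$ with $c\in N_4(u)$, $t_n\in X$ and all $t_i\in N(p)\cup N(q)$. Say $t_1\in N(q)$. As $d(c,r)\ge4$, we can use \eqref{eq:tight} with $v=q$. Its first part gives $d(p,q)=4$, so all $t_i$ lie in $N(q)$. The first $t_i$ outside $N(c)$ is close to $c$, so it is not in $N(r)$. This contradicts the second part of \eqref{eq:tight}.

Thus $V(C)\subseteq M_3(u)$. By Lemma~\ref{lem:annular}(i) we are in case (B), with $a,b\in N_3(u)$ and $d(a,b)=6$. By symmetry let $r^-\in N(p)$, $b\in N(p)$ and $a\in N(q)$. Then $d(p,q)=4$. Moreover $b$ is not close to $r$, and by Claim~\ref{cl:twin} its only neighbor in $Y$ is $p$. The sets $M_1(b)$, $N(r)$, $Y\setminus\{p\}$ and $H$ are therefore disjoint subsets of $M_3(r^-)$, of total size $d(b)+d(r)+d(u)+1$. By $D_{-1}$ they cover $M_3(r^-)$.

Follow $C$ from $a$ to the next vertex of $X$. This segment lies in $N(q)$, so each of its vertices in $M_3(r^-)$ is adjacent to $r$. The predecessor of such a vertex is again in $M_3(r^-)$. The last vertex of the segment lies in $M_3(r^-)$, so backward induction gives $a\in N(r)$. Then $d(a,b)\le4$, a contradiction.

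\begin{claim}\label{cl:edge}
Every edge $st$ with $s\in N(p)$ and $t\in N(q)$ has both ends in $N_3(u)$.
\end{claim}

If such an edge exists, then $d(p,q)=3$, and any two vertices of $M_3(u)$ have distance at most~5. So there is a vertex $c\in N_4(u)$, say close to $p$. Both $s$ and $t$ are close to all of $Y=Y_p\cup Y_q$. Since $d(s,c)\le3$, the vertex $s$ is not close to $u$, by \eqref{eq:same}. Lemma~\ref{lem:claw} with center $p$ shows that $s$ is close to $c$. Then $d(t,c)\le3$, and $t$ is not close to $u$ either. This proves the claim.

\medskip
It follows that $M_2(u)\setminus H$ is the union of two clusters with no edge between them, one in $N(p)\cup Y_p$ and one in $N(q)\cup Y_q$. This set cannot contain four consecutive vertices of $Z$, so Lemma~\ref{lem:annular}(ii) excludes (A). Thus (B) holds.

If $d(p,q)=4$, then every path in $G-H$ from $X\cap N(p)$ to $X\cap N(q)$ leaves $M_3(u)$, and so has length at least~6. As in Lemma~\ref{lem:ord}(iii), the edges between $H$ and $X\cap N(p)$ would make $G$ annular. Hence there is an edge $st$ as in Claim~\ref{cl:edge}. By Lemma~\ref{lem:claw} with center $p$ or $q$, each vertex of $N_4(u)$ is close to $t$. By the same lemma with center $t$ and third vertex $q^-$, the set $N_4(u)$ is a cluster.

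Let $m=d(u,a)\ge m'=d(u,b)$; then $m\ge4$. By symmetry there is a shortest path $a_0\cdots a_m$ from $u$ to $a$ with $a_2=p$. We have $d(a_4,q)\le3$, so $d(a,q)\in\{m-2,m-1\}$. If $m'\le3$, then $d(a,b)\le d(a,q)+1$. Otherwise $d(a,b)\le m+m'-6$. In both cases $m\ge6$.

If $d(a,q)=m-1$, there are shortest paths from $a$ to $p$ and to $q$ that both begin with $a_m\cdots a_4$. Lemma~\ref{lem:fellow} then makes $p$ close to $q$, which is false. So $d(a,q)=m-2$. If $m'\le3$, we get $d(a,b)\le m-1$. If $m'\ge4$, we can choose shortest paths from $u$ to $a$ and to $b$ with the same first three vertices, and Lemma~\ref{lem:fellow} gives $d(a,b)\le m-m'+2$. Either way $d(a,b)<d(a,u)$, contrary to (B).
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:ext}]
By Lemma~\ref{lem:exc}, $H$ is ordinary.

In case (A), take $Y'$ and $K$ as in Lemma~\ref{lem:ord}(ii). By Lemma~\ref{lem:annular}, not all of $Z$ is within distance~2 of $Y'$, but some segment of length~3 is. Extend it to a maximal such segment. Its ends lie in $K$, so they are joined by a path of length at most~2. This path and the segment form an $F$-even closed walk, by Lemma~\ref{lem:annular}(i) for the cluster $Y'\cup K$. Replacing the segment by the path gives an $F$-odd closed walk shorter than $Z$, a contradiction.

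In case (B), the set $Y$ is a cluster, and we use Lemma~\ref{lem:dist}. Let $m=d(a,Y)\ge m'=d(b,Y)$. Since $d(a,b)\ge5$, we have $m\ge2$. Then $d(a,b)\le m+m'$, so $m\ge3$. For $u\in U$ we obtain
\[
m+2=d(a,u)\le d(a,b)\le m+m',
\]
so $m'\ge2$. If $m'=2$, then $b$ lies in the cluster $K$, and $d(a,b)\le m$. If $m'\ge3$, choose $x\in N(u)\cap X$. There are shortest paths from $u$ to $a$ and to $b$ that begin with $uxx^+$, and Lemma~\ref{lem:fellow} gives $d(a,b)\le m-m'+2$. Both bounds contradict $d(a,b)\ge m+2$.
\end{proof}

\section{Localization theorems for finite graphs}\label{sec:fin}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main} for finite graphs]
If $G$ is annular, start with the cycle $Z$. Otherwise start with a cycle through two vertices $a,b$ at maximum distance. By Proposition~\ref{prop:ext}, the cycle can be extended until it is a Hamilton cycle.
\end{proof}

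This argument also shows that a 2-connected annular graph satisfying $D_0$ is Hamiltonian, whatever its diameter.

In the next two examples the vertex set is a disjoint union of sets $V_i$. Consecutive sets are completely joined, and there are no other edges between different sets.

\begin{example}\label{ex:one}
Let $V_0$ be an independent set of size~5, let $V_{\pm1}$ be cliques of size~3, and let $V_i$ be a clique of size~2 for $|i|\ge2$. The vertices of $V_i$ have degree at least~6 if $|i|\le2$, and degree~5 otherwise. Let $v\in V_j$. For $|j|\le2$, $|j|=3$ and $|j|\ge4$, the ball $G_3(v)$ has at most $19$, $18$ and $15$ vertices, respectively. Independent triples in $M_2(v)$ have degree sum at least $17$, $16$ and $15$. So $D_{-2}$ holds.

Now keep only the sets $V_i$ with $-s\le i\le t$, where $2\le s,t\le\infty$. Condition $D_{-2}$ survives, because a deleted neighbor of a triple is adjacent to only one of its members and is also lost from the ball. The resulting graph is 2-connected and has diameter $s+t$. It is not Hamiltonian, since removing the six vertices of $V_{-1}\cup V_1$ leaves seven components.

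For $s=2$ and $t=3$, delete also one vertex of $V_{-2}$. This leaves a 2-connected non-Hamiltonian graph of diameter~5 on 16 vertices. An independent triple in a set $M_2(v)$ has at most one vertex of degree~3, and all other degrees are at least~6. So $D_{-1}$ holds.
\end{example}

\begin{example}\label{ex:two}
For $m\ge3$, let $V_0,\dots,V_4$ have sizes $1,m,2m-3,m,1$, where $V_1$ and $V_3$ are independent and $V_2$ is a clique. This graph is 2-connected, with diameter~4 and $4m-1$ vertices. Independent triples have degree sum at least $5m-4$, so $D_{m-3}$ holds. Removing the $2m-1$ vertices of $V_0\cup V_2\cup V_4$ leaves $2m$ components, so the graph is not Hamiltonian.
\end{example}

For Theorem~\ref{thm:kappa}, the results of Section~\ref{sec:ext} reduce the problem to a situation where global arguments work. Case~1 below follows Bondy~\cite{bondy} and Case~2 follows Wei~\cite{wei}; both arguments were also adapted in~\cite{agk}.

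\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:kappa}]
The graph $G$ satisfies $D_1$, so the infinite case is contained in Theorem~\ref{thm:main}, whose proof is completed in Section~\ref{sec:inf}. Suppose that $G$ is finite and not Hamiltonian. Then $G$ has diameter at most~4 and is not annular. Put $V=V(G)$, $n=|V|$ and $\kappa=\kappa(G)$.

Let $C$ be a longest cycle and $H$ a component of $G-C$, with the notation of Section~\ref{sec:ext}. By Lemmas~\ref{lem:ord} and~\ref{lem:dist}, the set $Y$ is a cluster, each vertex outside $H$ is close to a vertex of $Y$, and $V\setminus H\subseteq M_3(p)$ for all $p\in Y$.

For distinct $x,z\in X$, put $p=x^+$ and $q=z^+$. Form a set $\Psi$ from $N(q)$ by moving each vertex on $p\fw Cz$ to its successor and each vertex on $q\fw Cx$ to its predecessor. Only $z$ and $q^+$ have the same image, so $|\Psi|=d(q)-1$. The set $\Psi$ avoids $H\cup\{p\}$. It also avoids $N(p)$. This is clear for $q$ and for vertices outside $C$, and in the other cases some $c\in N(q)$ would give one of the longer cycles
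\[
xHz\bw Cc^+p\fw Cc\,q\fw Cx,\qquad xHz\bw Cp\,c^-\bw Cq\,c\fw Cx .
\]

\stage{Case 1.} $|H|\ge2$.

Take $u\in U$ and $z\in X$ such that $z$ has a neighbor in $H-u$ and $u$ has a neighbor in $X\setminus\{z\}$. Such a pair exists by 2-connectedness. Let $x$ be the last neighbor of $u$ before $z$ on $C$, and define $p,q,\Psi$ as above. The set $T(u)\setminus\{q\}$ avoids $\Psi$. Otherwise some $w\in N(u)$ would give a cycle $z\cdots u\,w\bw Cq\,w^{++}\fw Cz$ that loses only $w^+$ and gains at least two vertices of $H$. Hence
\[
d(p)+d(q)+d(u)\le|(V\setminus H)\cup H_u|+\varepsilon,
\]
where $\varepsilon=1$ if $uz\in E(G)$ and $\varepsilon=0$ otherwise. Condition $D_1$ with center $p$ forces $\varepsilon=1$. Any nonadjacent pair $u\in U$, $z\in X$ could have been chosen, so $U$ is completely joined to $X$.

The degree sum above is at most $n+1$, so $G_3(p)\ne G$. Take $y\in H\setminus M_3(p)$. Then $d(y,U)\ge2$ and $d(y,X)\ge3$. Since the diameter is at most~4, every vertex outside $H$ is within distance~1 of $X$, and hence close to $u$. Condition $D_1$ with center $u$ now gives $H\cap M_3(u)=H_u$. Thus $H=H_u$, contrary to $d(y,U)\ge2$.

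\stage{Case 2.} $H=\{u\}$.

Now $G_3(p)=G$ for all $p\in Y$, and $I=Y\cup\{u\}$ is an independent cluster. Taking a center in $Y$, we see that every independent triple with two vertices in $I$ has degree sum at least $n+\kappa$. For distinct $p,q\in Y$ the set $\Psi\cup N(p)$ misses $p$ and $u$, so $d(p)+d(q)\le n-1$. Therefore $|Y|=d(u)>\kappa$.

Partition $V$ into a set $S$ of size $\kappa$ and nonempty sets $V_1,V_2$ with no edge between them, so that some $p\in Y$ lies in $V_1$. Suppose there is a vertex $t\in V_2\setminus M_1(u)$, and choose it in $Y$ if possible. Then $N(p)\subseteq(V_1\cup S)\setminus I$ and $N(t)\subseteq S\cup(V_2\setminus I)$. This gives $d(p)+d(t)+d(u)\le n+\kappa-1$, a contradiction.

So $V_2\subseteq X\cup\{u\}$. If $u\in V_2$, then $S$ contains $w$ or $w^+$ for every $w\in X$, contrary to $|X|>\kappa$. Hence $u\in S$ and $V_2\subseteq X$, and there are distinct $p=x^+$ and $q=z^+$ in $Y\cap V_1$. For $t\in V_2$, the set $\Psi\cup N(p)$ misses $t^+$ if $t$ lies on $p\fw Cz$, and it misses $t$ otherwise. Thus $d(p)+d(q)\le n-1-|V_2|$. Since $d(t)\le|V_2|-1+\kappa$ for $t\in V_2$, the triple $p,q,t$ gives a contradiction.
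\end{proof}

\begin{remark}
Up to the end of Case~1, the proof also works under $D_2$. Hence every longest cycle of a finite 2-connected graph satisfying $D_2$ is dominating, that is, the vertices outside it are independent. This contains Bondy's theorem~\cite{bondy} and its local versions in \cite[Section~4]{agk}, with no hypothesis on the connectivity of balls.
\end{remark}

\section{Hamilton circles in infinite locally finite graphs}\label{sec:inf}

In this section $G$ is infinite, 2-connected and satisfies $D_{-1}$. By Lemma~\ref{lem:annular} it is not annular. As in~\cite{hlp,heuer}, we obtain a Hamilton circle as a limit of cycles that cross certain finite cuts only twice. To find these cuts we arrange $G$ in layers. Symbols such as $L_{\le k}$ and $L_{[i,j]}$ denote the corresponding unions of layers.

\begin{lemma}\label{lem:layers}
The set $V(G)$ has a partition into finite nonempty layers $L_i$, indexed by $\mathbb Z$ or by an interval $[i_0,\infty)$, such that
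\begin{enumerate}
\item the ends of each edge lie in equal or consecutive layers;
\item each vertex of $L_i$ has a neighbor in $L_{i+1}$;
\item each set $L_i\cup L_{i+1}$ is a cluster.
\end{enumerate}
There are vertices $v_n\in L_n$, $n\ge0$, such that each $x\in L_i$ has $d(x,v_n)=n-i$ for all large $n$.
\end{lemma}

\begin{proof}
K\H onig's lemma gives a ray $v_0v_1\cdots$ with $d(v_0,v_n)=n$ for all $n$. For each vertex $x$, the sequence $n-d(x,v_n)$ is nondecreasing and bounded. Put $x$ in $L_i$ if its eventual value is $i$. Then (i) is clear, and (ii) follows from local finiteness. For $x,y\in L_i\cup L_{i+1}$ and large $n$, there are shortest paths from $v_{n+2}$ to $x$ and to $y$ that begin with $v_{n+2}v_{n+1}v_n$. Lemma~\ref{lem:fellow} gives (iii), which makes the layers finite.
\end{proof}

Along any ray the layer index tends to $+\infty$ or to $-\infty$. By (iii), rays of the same kind belong to the same end. So $G$ has two ends if the index set is $\mathbb Z$, and one end otherwise.

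Call an index $j$ \emph{good} if some $v\in L_{j+2}$ is close to all of $L_j$. In that case $L_{[j-1,j+2]}\subseteq M_3(v)$. Applying $D_{-1}$ with center $v$ and a third vertex in $L_{j+4}\cap M_2(v)$, we get
\begin{equation}\label{eq:ore}
d(x)+d(y)\ge|L_{[j-1,j+2]}|\quad\text{for all distinct nonadjacent }x,y\in L_j\cup L_{j+1}.
\end{equation}

\begin{lemma}\label{lem:good}
For each index $j$, one of $j$ and $j+2$ is good. Consequently, any seven consecutive indices include two consecutive good ones.
\end{lemma}

\begin{proof}
For $x\in L_{j+2}$ put $R^-(x)=M_2(x)\cap L_j$ and $R^+(x)=M_2(x)\cap L_{j+4}$. The latter set is nonempty. If $R^-(x)\not\subseteq R^-(y)$, then $R^+(x)\subseteq R^+(y)$, by Lemma~\ref{lem:claw} with center $x$.

Suppose that $j$ is not good. Choose $x$ with $R^-(x)$ maximal under inclusion, and $x'$ with $R^-(x')\not\subseteq R^-(x)$. No set $R^-(y)$ contains both $R^-(x)$ and $R^-(x')$. Hence $R^+(x)\subseteq R^+(x')$, and then $R^+(x)\subseteq R^+(y)$ for every $y\in L_{j+2}$. So $j+2$ is good.

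Finally, if $j$ is good and $j+1$ is not, then $j+3$ is good, and so is one of $j+2$ and $j+4$.
\end{proof}

A \emph{pseudocycle} is a cyclic sequence of distinct vertices. We call its consecutive pairs edges, and an edge is \emph{virtual} if its ends are not adjacent. Virtual edges will be removed by the exchange behind the closure of Bondy and Chv\'atal~\cite{bc}; compare the local closure in~\cite{ak91} and the Ore-cycles of~\cite{lrwz}.

Let $xy$ be a virtual edge of a pseudocycle $\Gamma$ in any graph, with $y=x^+$. Let $\Omega$ be a finite set containing $x$ and $y$ such that, for some $m\ge0$,
\begin{equation}\label{eq:repair}
d_\Omega(x)+d_\Omega(y)\ge|\Omega|+m .
\end{equation}
If $x$ and $y$ have a common neighbor in $\Omega\setminus\Gamma$, we insert it between them. Otherwise, consider the permutation $w\mapsto w^*$ of $\Omega$ that fixes $\Omega\setminus\Gamma$ and sends each other vertex to the next vertex of $\Omega$ along $\Gamma$. The sets $(N(x)\cap\Omega)^*$ and $N(y)\cap\Omega$ both miss $y$. So there are at least $m+1$ vertices $w\in\Gamma\cap\Omega$ with $w\in N(x)$ and $w^*\in N(y)$. For any of them we may pass to the pseudocycle $x\,w\bw\Gamma y\,w^*\fw\Gamma x$, which discards the segment $w\fw\Gamma w^*$.

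We call either operation a \emph{repair of $xy$ in $\Omega$}. A repair loses no vertex of $\Omega$, and its new edges are real and incident with $x$ or $y$. It can be chosen to preserve any $m$ prescribed edges other than $xy$.

\begin{lemma}\label{lem:slab}
Let $k-1$ and $k$ be good, and let $C$ be a cycle with subpaths $P^-\subseteq L_{\le k-3}$ and $P^+\subseteq L_{\ge k+3}$. Then there is a cycle $C'$ such that
\begin{enumerate}
\item $L_{[k-1,k+1]}\subseteq V(C')\subseteq V(C)\cup L_{[k-2,k+2]}$;
\item $C'$ is the union of a path in $L_{\le k+2}$ containing $P^-$ and a path in $L_{\ge k+2}$ containing $P^+$;
\item exactly two edges of $C'$ leave some set $S_k$ with $L_{\le k-1}\subseteq S_k\subseteq L_{\le k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shift the indices so that $k=0$. The two segments of $C$ between $P^-$ and $P^+$ show that $|L_i|\ge2$ for $|i|\le2$, and that two disjoint edges join $L_{-1}$ to $L_0$.

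Let $Q^+$ be a shortest subpath of $C$ in $L_{\ge2}$ that contains $P^+$ and whose ends are joined to $L_1$ by two disjoint edges. By minimality, no inner vertex of $Q^+$ has two neighbors in $L_1$. Define $Q^-$ symmetrically. We represent $Q^\pm$ by a single edge $e^\pm$ between its ends, which lie in $L_{\pm2}$. The edges $e^\pm$ will be preserved throughout and are not counted as virtual. No repair below inserts an inner vertex of $Q^\pm$, since such a vertex has no two neighbors in $L_{[-1,1]}$.

\stage{Step 1.} \emph{Covering $L_{-1}$.}

Let $p,q\in L_{-1}$ be matched to the ends of $e^-$. We split $L_{-1}$ into two sequences, starting at $p$ and at $q$, whose last vertices have distinct neighbors $\alpha_1,\alpha_2\in L_0$. This is immediate if $L_{-1}=\{p,q\}$. Otherwise take a third vertex $t\in L_{-1}$. Since $t$ has a neighbor in $L_0$, there are disjoint edges $t\alpha_1$ and $t'\alpha_2$ from $L_{-1}$ to $L_0$. End the sequences at $t$ and $t'$, letting $t'$ form a sequence by itself if $t'\in\{p,q\}$.

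Together with $e^-$ and $\alpha_1\alpha_2$, the two sequences give a pseudocycle. Repair its virtual edges inside $L_{-1}$ in $\Omega=L_{[-2,0]}$. By \eqref{eq:ore} with $j=-1$ we may take $m=2$, and we preserve $e^-$ and $\alpha_1\alpha_2$. Now delete the edge $\alpha_1\alpha_2$. What remains is a path $A$ from $\alpha_1$ to $\alpha_2$ through $e^-$ that contains $L_{-1}$. Along $A$ from either end towards $e^-$, each vertex of $L_0$ is followed by one of $L_{-1}$. Hence $|A\cap L_0|\le|L_{-1}|$.

\stage{Step 2.} \emph{Covering $L_1$.}

Put $\Omega_1=L_{[0,2]}\setminus A$. For nonadjacent $x,y\in L_1$, inequality \eqref{eq:ore} with $j=0$ gives
\[
d_{\Omega_1}(x)+d_{\Omega_1}(y)\ge|L_{[-1,2]}|-2|A\cap L_0|\ge|\Omega_1| .
\]
Add an auxiliary vertex $\omega$ adjacent to all of $L_{[0,1]}$. Form a pseudocycle from $e^+$, the vertices of $L_1$ and $\omega$, with $\omega$ between two vertices of $L_1$ and with all virtual edges inside $L_1$. Repair these edges in $\Omega_1\cup\{\omega\}$, where $m=1$.

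The neighbors $x,y$ of $\omega$ on the resulting cycle lie in $L_1$. Replace $x\omega y$ by $xy$, and call the result $B$. If $xy$ is virtual and some $u\in L_0\setminus(A\cup B)$ is adjacent to neither $x$ nor $y$, repair $xy$ in $\Omega_1\setminus\{u\}$, where again $m=1$. Afterwards, either $B$ has no virtual edge, or it has just one and every vertex of $L_0\setminus(A\cup B)$ is adjacent to an end of it.

\stage{Step 3.} \emph{Covering $L_0$.}

As long as some vertex of $L_0\setminus(A\cup B)$ has two consecutive neighbors on $A$, insert it between them. We keep the name $A$, and put $W=L_0\setminus(A\cup B)$.

The vertices of $L_{[0,1]}$ divide $B$ into at least two segments. If $B$ has a virtual edge, select that edge as a segment. Otherwise select a segment that avoids $e^+$. If $W\ne\emptyset$, we can arrange that an end $w$ of the selected segment has a neighbor $u\in W$. In the first case this follows from Step~2, and in the second from Lemma~\ref{lem:layers}(ii). Replace the interior of the segment, starting from $w$, by $u$, the other vertices of $W$, and then $\omega$. If $W=\emptyset$, replace it by $\omega$ alone. All virtual edges now lie inside $W$.

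A vertex $x\in W$ has no two consecutive neighbors on $A$ and is not adjacent to the ends of $e^-$. So $d_A(x)\le|A|/2$. Put $\Omega_0=L_{[0,1]}\setminus A$. For nonadjacent $x,y\in W$, inequality \eqref{eq:ore} with $j=-1$ gives
\[
d_{\Omega_0}(x)+d_{\Omega_0}(y)\ge|L_{[-2,1]}|-|A|\ge|\Omega_0| .
\]
We can therefore repair all virtual edges in $\Omega_0\cup\{\omega\}$, with $m=1$.

\stage{Step 4.} \emph{Joining the two parts.}

Replace $\omega$ by the path $A$, and put $S_0=L_{\le-1}\cup A$. The resulting pseudocycle contains $L_{[-1,1]}$. Exactly two of its edges leave $S_0$, and only these can be virtual. Each joins a vertex of $L_0$ to a vertex of $L_{[0,1]}$.

A virtual edge inside $L_0$ is repaired in $L_{[-1,1]}$, where \eqref{eq:ore} allows $m=2$. A virtual edge between $L_0$ and $L_1$ is repaired in $L_{[-1,2]}$, where $m=0$. Here $e^+$ and $e^-$ survive automatically. A discarded segment containing one of them would have both ends in $L_2$ or both ends in $L_{-1}$, whereas one of its ends has a neighbor in $L_0$ and the other has a neighbor in $L_1$.

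These repairs insert no vertex. In each of them, the discarded segment either lies on one side of $S_0$ or is the other edge leaving $S_0$. So the number of edges leaving $S_0$ remains two. Substituting $Q^\pm$ for $e^\pm$ gives the required cycle $C'$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main} for infinite graphs]
By Lemma~\ref{lem:good} we can choose a set $\mathcal K$ of indices $k$, pairwise at least~5 apart, such that $k-1$ and $k$ are good and the layer $L_{k-3}$ exists. We take $\mathcal K$ unbounded above, and also unbounded below if $G$ has two ends.

Fix a large integer $\ell$, and let $k_1<\dots<k_r$ be the elements of $\mathcal K\cap[-\ell,\ell]$. Put $R=L_{[k_1,k_r]}$ if $G$ has two ends, and $R=L_{\le k_r}$ otherwise. Choose $b\in L_{\le k_1-3}$ in a layer no higher than any layer of $R$. Let $a=v_n$, where $n\ge k_r+3$ is so large that $d(a,u),d(b,u)\le d(a,b)$ for all $u\in R$. This is possible by Lemma~\ref{lem:layers}, and we have $d(a,b)\ge6$.

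Take a cycle through $a$ and $b$, and apply Lemma~\ref{lem:slab} to $k_1,\dots,k_r$ in turn. We always use $P^+=a$. At first $P^-=b$, and afterwards $P^-$ is the first of the two paths in part (ii) of the previous application. Once $k_i$ has been treated, the later applications change no edge incident with $L_{\le k_i+1}$. We obtain a cycle $C$ through $a$ and $b$ that contains each $L_{[k_i-1,k_i+1]}$ and has exactly two edges leaving each $S_{k_i}$.

If a component $H$ of $G-C$ meets $R$, then $H\subseteq R$, and Proposition~\ref{prop:ext}(B) gives an extension at $H$. Its new vertices are within distance~3 of $H$. So they lie on the same side of each $L_{[k_i-1,k_i+1]}$ as $H$, and in particular in $R$. On the side of $S_{k_i}$ that does not contain $H$, the extension adds no vertex and removes no edge with both ends there. Hence there are still exactly two edges leaving $S_{k_i}$. After finitely many extensions we reach a cycle $C_\ell$ that contains $R$.

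Now pass to a subsequence of the cycles $C_\ell$ along which each set $S_k$ is eventually constant, and each edge is eventually always used or never used. Let $J$ be the subgraph formed by the edges that are eventually used. By local finiteness, $J$ is spanning and 2-regular. It meets every nonempty finite edge cut of $G$, so its components are double rays. Exactly two edges of $J$ leave each $S_k$, so each end of $G$ contains at most two disjoint rays of $J$.

If $G$ has one end, then $J$ is a single double ray, and its closure is a Hamilton circle. Let $G$ have two ends. If a component of $J$ had both tails in one end, there would be exactly one other component, with both tails in the other end. The edges of $G$ between these components would form a finite cut missed by $J$. Hence each component joins the two ends, and so has an odd number of edges leaving $S_k$. There are therefore exactly two components, and together with the two ends they form a Hamilton circle.
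\end{proof}

\end{document}
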